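\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\indic}{\mathbf 1}

\title[Averaged projections and the fractal uncertainty principle]%
{Averaged projections and\\ the fractal uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the fractal uncertainty principle of Dyatlov and Jin for
Ahlfors--David regular measures on the line, with a $C^2$ phase, a $C^1$ amplitude,
and an explicit exponent. The oscillating kernel is fixed by a slowly varying family
of orthogonal projections, and a Hilbert--Schmidt computation shows that the average
of these projections is a strict contraction. This gives a recursion for a single
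number at each scale. The resulting exponent is larger than the original one and
does not degenerate as the dimensions tend to~$1$.
\end{abstract}

\maketitle

\addtocounter{section}{1}
\addcontentsline{toc}{section}{1. Introduction}

A \emph{fractal uncertainty principle} limits how much of a function can lie near a
fractal set when its Fourier transform lives near a fractal set as well. The model
estimate is
\begin{equation}
  \label{e:fup}
\|\indic_{\Lambda(h)}\mathcal F_h\indic_{\Lambda(h)}\|_{L^2(\mathbb R)\to L^2(\mathbb R)}
\leq Ch^\beta,\qquad 0<h<1.
\end{equation}
Here $\Lambda\subset\mathbb R$ is a compact Ahlfors--David regular set of dimension
$\delta\in(0,1)$, $\Lambda(h)=\Lambda+[-h,h]$, and $\mathcal F_h$ is the unitary
operator with kernel $(2\pi h)^{-1/2}e^{-ixy/h}$. Unitarity and the size of
$\Lambda(h)$ give $\beta=\max(0,\frac12-\delta)$. Larger exponents, which lead to
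spectral gaps for open chaotic systems, are known from the following works:
\begin{itemize}
\item Dyatlov--Zahl~\cite{DZ16} treated $\delta$ close to $\frac12$ using additive
energy, and Cladek--Tao~\cite{CT21} made that improvement polynomial in the
regularity constant;
\item Bourgain--Dyatlov~\cite{BD18} obtained $\beta>0$ for every $\delta<1$, and
Jin--Zhang~\cite{JZ20} gave an explicit value;
\item Dyatlov--Jin~\cite{DJ18} obtained an explicit $\beta>\frac12-\delta$ by
adapting the method of Dolgopyat~\cite{Do98} and Naud~\cite{Na05};
\item Backus--Leng--Tao~\cite{BLT25} extended the argument of~\cite{DJ18} to doubling
measures in higher dimensions, for $C^3$ phases and under a nonorthogonality condition.
\end{itemize}
For phases satisfying a nonlinearity condition, which excludes $\mathcal F_h$,
Cohen--Dyatlov~\cite{CD26} improve on the volume bound under much weaker assumptions
on the sets.

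The purpose of this paper is to give a simpler proof of the main theorem
of~\cite{DJ18}. The proof uses only calculus and elementary facts about Hilbert
spaces, and no result from the papers above.

\subsection{Statement of the result}

We use the same notion of regularity as~\cite{DJ18}.

\begin{defi}
  \label{d:regular}
Let $\mu$ be a finite Borel measure supported on a compact set $X\subset\mathbb R$.
The pair $(X,\mu)$ is \textbf{$\delta$-regular} up to scale $h$ with constant
$C_R\geq1$ if for all closed intervals $I$
\begin{itemize}
\item $\mu(I)\leq C_R|I|^\delta$ whenever $|I|\geq h$;
\item $\mu(I)\geq C_R^{-1}|I|^\delta$ whenever $h\leq|I|\leq1$ and $I$ is centered at
a point of $X$.
\end{itemize}
\end{defi}

\begin{theo}
  \label{t:main}
Let $0<\delta,\delta'\leq1$ and $0<h<1$. Let $(X,\mu)$ be $\delta$-regular and
$(Y,\nu)$ be $\delta'$-regular, both up to scale $h$ with constant $C_R$, and let
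$I_0\supset X$, $J_0\supset Y$ be compact intervals. Given
$G\in C^1(I_0\times J_0;\mathbb C)$ and $\Phi\in C^2(I_0\times J_0;\mathbb R)$ with
$\partial^2_{xy}\Phi$ nowhere zero, put
$$
\mathcal B_hf(x)=\int_Y e^{i\Phi(x,y)/h}\,G(x,y)f(y)\,d\nu(y).
$$
Then
\begin{equation}
  \label{e:main}
\|\mathcal B_h\|_{L^2(\nu)\to L^2(\mu)}\leq Ch^{\varepsilon_0},\qquad
\varepsilon_0:=(5C_R)^{-6\left(\frac1\delta+\frac1{\delta'}\right)},
\end{equation}
where $C$ depends only on $\delta,\delta',C_R,I_0,J_0,\Phi,G$.
\end{theo}

\noindent\textbf{Remarks.}
1. \cite[Theorem~1]{DJ18} is the same statement for $0<\delta,\delta'<1$, with the
smaller exponent
$$
(5C_R)^{-80\left(\frac1{\delta(1-\delta)}+\frac1{\delta'(1-\delta')}\right)}.
$$
It is therefore contained in Theorem~\ref{t:main}. We have not optimized the
constants in~\eqref{e:main}.

\noindent 2. For the passage from Theorem~\ref{t:main} to~\eqref{e:fup} with
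$\beta>\frac12-\delta$, and to spectral gaps for hyperbolic surfaces and open quantum
maps, see~\cite[\S\S1.1,4,5]{DJ18}. Those deductions use the theorem only through its
statement, so we do not repeat them.

\subsection{Ideas of the proof}

Take $G\equiv1$ and write $\mathcal B_hf(x)=\langle f,e_x\rangle_{L^2(\nu)}$, where
$e_x=e^{-i\Phi(x,\cdot)/h}$. Roughly speaking, let $N(r)$ be the largest
$\mu$-average of $|\mathcal B_hf|^2$ over an interval of size $r$, for $\|f\|=1$.
We compare $N(r)$ with $N(r/L)$ for a large constant $L$.
\begin{itemize}
\item Cut $Y$ into intervals $J$ of size $\sim h/r$, and let $P_x$ be the orthogonal
projection onto the span of the functions $\indic_Je_x$. Since $P_xe_x=e_x$, we may
replace $f$ by $P_xf$ without changing $\mathcal B_hf(x)$.
\item As $x$ crosses an interval of size $r$, the line spanned by $\indic_Je_x$ turns
by a definite angle. Thus $f$ cannot stay close to the range of $P_x$, and the average
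of $\|P_xf\|^2$ is at most $1-2\eta$. Here $\eta>0$ depends only on
$\delta,\delta',C_R$.
\item On an interval of size $r/L$, the function $P_xf$ is independent of $x$ up to
$\mathcal O(1/L)$, so we can apply the bound $N(r/L)$ to it. This gives
$$
N(r)\leq\big(1-2\eta+\mathcal O(L^{-\delta})\big)N(r/L).
$$
We fix $L$ so that the error is at most $\eta$, and iterate from $r\sim1$ to $r\sim h$.
\end{itemize}

Several ingredients come from~\cite{DJ18}: a fixed gain on each of $\sim\log(1/h)$
scales, the pairing of dual scales in $X$ and $Y$, and the four-point difference of
the phase as the source of the gain. Moreover, the restriction of $P_xf$ to $J$ is, up
to a unimodular factor, the slowly varying function $F_J(x)$ of that paper. The plan of
multiplying operator norms across scales goes back to the submultiplicativity
argument of Dyatlov--Jin for discrete Cantor sets~\cite[\S3]{DJ17}. Exact
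submultiplicativity is not available for general regular sets
(see~\cite[\S1.2]{BLT25}), and the recursion above is a substitute for it. The
remaining tools (separated nets, partial summation, and bounding an operator norm by a
fourth moment) are standard.

The simplification comes from the fact that the gain $\eta$ does not depend on $L$.
In~\cite{DJ18} the gain is extracted from two pairs of subintervals and is a negative
power of $L$. It is protected from the error terms by weighted $C^1$ norms on trees of
intervals and by an analysis of near equality in a chain of convexity inequalities;
\cite{BLT25} follows the same scheme. Here the gain is an average over whole
intervals, and the triangle inequality is enough to absorb the errors. We need no trees,
no auxiliary norms, and no argument by contradiction.

\subsection{Structure of the paper}

\begin{itemize}
\item \S\ref{s:prelim} contains two elementary lemmas, one on regular measures and one
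on integral operators.
\item \S\ref{s:proof} proves Theorem~\ref{t:main}, first for a model operator
(\S\S\ref{s:iteration},\ref{s:step}) and then in general (\S\ref{s:general}).
\end{itemize}

\section{Preliminaries}
  \label{s:prelim}

From now on, intervals are bounded and may or may not contain their endpoints. Norms
and inner products without a subscript are those of $L^2(\nu)$, or of operators on it.

\subsection{Regular sets and cells}

Let $(X,\mu)$ be as in Theorem~\ref{t:main}. For $r>0$, we call an interval $I$ an
\emph{$r$-cell} of $\mu$ if
$$
|I|\leq2r,\qquad \mu(I)\geq C_R^{-1}r^\delta,
$$
and we denote by $\mu_I:=\mu|_I/\mu(I)$ the corresponding probability measure. Cells
$J$ of $\nu$ and the measures $\nu_J$ are defined in the same way, using $\delta'$. Put
$$
\sigma:=(2C_R^2)^{-1/\delta},\qquad \sigma':=(2C_R^2)^{-1/\delta'}.
$$
The next lemma also applies to $(Y,\nu)$, with $\sigma'$ in place of $\sigma$.

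\begin{lemm}
  \label{l:cells}
Let $h\leq r\leq1$.

\noindent 1. The set $X$ can be covered by finitely many disjoint $r$-cells.

\noindent 2. If $\sigma r\geq h$, then every $r$-cell $I$ satisfies
\begin{equation}
  \label{e:spread}
\iint|x-x'|^2\,d\mu_I(x)\,d\mu_I(x')\geq\frac{\sigma^2r^2}{8}.
\end{equation}
\end{lemm}

\begin{proof}
1. Take a maximal set $Z\subset X$ whose points are more than $r$ apart. Assign each
point of $Z+[-r,r]\supset X$ to the nearest point of $Z$, choosing the left one in
case of a tie. The points assigned to $z$ form an interval which lies in $[z-r,z+r]$
and contains $[z-\frac r2,z+\frac r2]$. By the lower regularity bound it is an
$r$-cell.

\noindent 2. An interval of length $\sigma r$ has $\mu_I$-measure at most
$C_R^2\sigma^\delta=\frac12$. So for each $x$, we have $|x-x'|\geq\sigma r/2$ on a set
of $x'$ of $\mu_I$-measure at least $\frac12$.
\end{proof}

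\subsection{A technical lemma}

The following form of partial summation lets us apply an operator bound to an input
which depends on the point of evaluation.

\begin{lemm}
  \label{l:freeze}
Let $I$ be an interval and $Tf(x)=\int k(x,y)f(y)\,d\nu(y)$, with $k$ bounded and
continuous on $I\times Y$. Assume that $\|Tf\|_{L^2(I,\mu)}\leq A\|f\|$ for all
$f\in L^2(\nu)$. If $x\mapsto g_x$ is a $C^1$ map from $I$ to $L^2(\nu)$, then for
every $t\in I$
$$
\bigg(\int_I|(Tg_x)(x)|^2\,d\mu(x)\bigg)^{1/2}
\leq A\Big(\|g_t\|+|I|\sup_{u\in I}\|\partial_ug_u\|\Big).
$$
\end{lemm}

\begin{proof}
Since $g_x=g_t+\int_t^x\partial_ug_u\,du$, we have for $x\in I$
$$
|(Tg_x)(x)|\leq|(Tg_t)(x)|+\int_I|(T\partial_ug_u)(x)|\,du.
$$
Take the $L^2(I,\mu)$ norm in $x$ and use Minkowski's inequality.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}
  \label{s:proof}

\subsection{The iterative argument}
  \label{s:iteration}

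We begin with the case when there is no amplitude and the mixed derivative of the phase
varies by at most a factor of~2.

\begin{prop}
  \label{p:model}
Let $h,(X,\mu),(Y,\nu),\varepsilon_0$ be as in Theorem~\ref{t:main}. Let $m>0$ and let
$a:\mathbb R^2\to\mathbb R$ be continuous with $m\leq|a|\leq2m$. Put
\begin{equation}
  \label{e:model}
\psi(x,y):=\frac1h\int_0^x\!\!\int_0^ya(u,v)\,dv\,du,\qquad
Tf(x):=\int_Ye^{i\psi(x,y)}f(y)\,d\nu(y).
\end{equation}
Then $\|T\|_{L^2(\nu)\to L^2(\mu)}\leq C\sqrt{\mu(X)\nu(Y)}\,h^{\varepsilon_0}$, where
$C$ depends only on $m,\delta,\delta',C_R$.
\end{prop}

We fix the constants
\begin{equation}
  \label{e:constants}
p:=\frac1\delta+\frac1{\delta'}\geq2,\quad
\eta:=(5C_R)^{-4p},\quad
L:=\eta^{-2/\delta},\quad
R:=\max\Big(L,\,4mL,\,\frac1{4m}\Big).
\end{equation}
For $r>0$, let $N(r)\geq0$ be the smallest number such that
$$
\int_I|Tf|^2\,d\mu\leq N(r)\,\mu(I)\,\|f\|^2
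\quad\text{for all $r$-cells $I$ of $\mu$ and all }f\in L^2(\nu).
$$
By the Cauchy--Schwarz inequality $|Tf|^2\leq\nu(Y)\|f\|^2$ pointwise, so
$N(r)\leq\nu(Y)$ for all $r$. The main estimate, proved in~\S\ref{s:step}, is

\begin{lemm}
  \label{l:step}
If $Rh\leq r\leq1/R$, then $N(r)\leq(1-\eta)N(r/L)$.
\end{lemm}

\begin{proof}[Proof of Proposition~\ref{p:model}]
We take $C:=R^{2\varepsilon_0}$. If $h>1/R$, the pointwise bound on $Tf$ suffices, so
assume that $h\leq1/R$. The number $w:=p\log(5C_R)$ satisfies $w\geq3$ and
$w\geq1/\delta$, hence
$$
2\log L=16w/\delta\leq16w^2\leq e^{2w}=\eta/\varepsilon_0.
$$
Therefore $1-\eta\leq e^{-\eta}\leq L^{-2\varepsilon_0}$. Let $K\geq0$ be the smallest
integer with $L^{-K}<R^2h$. Lemma~\ref{l:step} applies to $r=L^{-k}/R$ for
$0\leq k<K$, and gives
$$
N(1/R)\leq(1-\eta)^K\nu(Y)\leq(R^2h)^{2\varepsilon_0}\nu(Y).
$$
It remains to sum over a cover of $X$ by disjoint $(1/R)$-cells, which exists by
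Lemma~\ref{l:cells}.
\end{proof}

\subsection{The inductive step}
  \label{s:step}

Fix $r\in[Rh,1/R]$ and define the dual scale
$$
s:=\frac h{4mr}.
$$
By the choice of $R$, both $r$ and $s$ lie in $[Lh,1]$. Since $p\geq2$,
\begin{equation}
  \label{e:sigma-eta}
(\sigma\sigma')^2=(625/4)^p\,\eta\geq3072\cdot4\eta.
\end{equation}
In particular $\sigma,\sigma'\geq\eta\geq1/L$. Thus both parts of Lemma~\ref{l:cells}
apply to $\mu$ at scale $r$ and to $\nu$ at scale $s$, and part~1 applies to $\mu$ at
scale $r/L$.

\begin{lemm}
  \label{l:projections}
There is a $C^1$ family of orthogonal projections $P_x$ on $L^2(\nu)$,
$x\in\mathbb R$, such that for all $f\in L^2(\nu)$ and all $r$-cells $I$ of $\mu$,
\begin{gather}
  \label{e:P-fix}
Tf(x)=(TP_xf)(x),\\
  \label{e:P-slow}
\|\partial_xP_x\|\leq1/r,\\
  \label{e:P-gain}
\int\|P_xf\|^2\,d\mu_I(x)\leq(1-2\eta)\|f\|^2.
\end{gather}
\end{lemm}

\begin{proof}
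Cover $Y$ by disjoint $s$-cells $J$ of $\nu$. Put $e_x:=e^{-i\psi(x,\cdot)}$ and let
$P_x$ be the orthogonal projection onto the span of the functions $\indic_Je_x$. This
span contains $e_x$, so $Tf(x)=\langle f,e_x\rangle=\langle P_xf,e_x\rangle$, which
is~\eqref{e:P-fix}.

The operators $P_x$ are block diagonal for the decomposition
$L^2(\nu)=\bigoplus_JL^2(J,\nu)$, with blocks
$$
P_xf(y)=\int e^{i(\psi(x,y')-\psi(x,y))}f(y')\,d\nu_J(y'),\qquad y\in J.
$$
It therefore suffices to prove~\eqref{e:P-slow} and~\eqref{e:P-gain} on one block. The
$x$-derivative of this kernel is continuous, and its absolute value is
$$
\frac1h\bigg|\int_y^{y'}a(x,v)\,dv\bigg|\leq\frac{4ms}h=\frac1r.
$$
Since $\nu_J$ is a probability measure, \eqref{e:P-slow} follows.

The left-hand side of~\eqref{e:P-gain} equals $\langle Qf,f\rangle$, where
$Q:=\int P_x\,d\mu_I(x)$. We bound the norm of the block $Q_J$ by its Hilbert--Schmidt
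norm:
$$
\begin{aligned}
\|Q_J\|^2
&\leq\iint\bigg|\int e^{i(\psi(x,y')-\psi(x,y))}\,d\mu_I(x)\bigg|^2
d\nu_J(y)\,d\nu_J(y')\\
&=\iiiint\cos\tau\;d\mu_I(x)\,d\mu_I(x')\,d\nu_J(y)\,d\nu_J(y'),
\end{aligned}
$$
where
$$
\tau:=\psi(x,y')-\psi(x,y)-\psi(x',y')+\psi(x',y)
=\frac1h\int_{x'}^x\!\int_y^{y'}a(u,v)\,dv\,du.
$$
The function $a$ has constant sign and $m/h=1/(4rs)$. So for $x,x'\in I$ and
$y,y'\in J$,
$$
\frac{|x-x'|\,|y-y'|}{4rs}\leq|\tau|\leq\frac{|x-x'|\,|y-y'|}{2rs}\leq2.
$$
For $|\tau|\leq2$ we have
$\cos\tau\leq1-\frac{\tau^2}2+\frac{\tau^4}{24}\leq1-\frac{\tau^2}3$.
Using~\eqref{e:spread} for $I$ and for $J$, and then~\eqref{e:sigma-eta}, we get
$$
\|Q_J\|^2\leq1-\frac1{48r^2s^2}\cdot\frac{(\sigma r)^2}8\cdot\frac{(\sigma's)^2}8
=1-\frac{(\sigma\sigma')^2}{3072}\leq1-4\eta.
$$
Hence $\|Q_J\|\leq1-2\eta$, which proves~\eqref{e:P-gain}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:step}]
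Let $I$ be an $r$-cell of $\mu$ and let $\|f\|=1$. Cover $X$ by disjoint
$(r/L)$-cells, and let $I_1,\dots,I_n$ be those which meet $I$. Apply
Lemma~\ref{l:freeze} on $I_j$, with $g_x:=P_xf$ and $A^2:=N(r/L)\mu(I_j)$.
By~\eqref{e:P-fix} and~\eqref{e:P-slow},
$$
\int_{I_j}|Tf|^2\,d\mu\leq N(r/L)\,\mu(I_j)\Big(\|P_tf\|+\frac2L\Big)^2
\quad\text{for every }t\in I_j.
$$
Average in $t$ with respect to $\mu_{I_j}$ and sum over $j$. With
$U:=\bigcup_jI_j\supset X\cap I$, this gives
\begin{equation}
  \label{e:summed}
\int_I|Tf|^2\,d\mu\leq N(r/L)\int_U\Big(\|P_tf\|+\frac2L\Big)^2d\mu(t).
\end{equation}
Since $\|P_tf\|\leq1$ and $L\geq2$, the last integrand is at most $\|P_tf\|^2+8/L$,
and also at most~4. We use the first bound on $I$ and the second on $U\setminus I$. At
most two of the disjoint intervals $I_j$ are not contained in $I$, so
$$
\mu(U\setminus I)\leq2C_R(2r/L)^\delta\leq4C_R^2L^{-\delta}\mu(I).
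$$
By~\eqref{e:P-gain}, the integral on the right-hand side of~\eqref{e:summed} is
therefore at most
$$
\Big(1-2\eta+\frac8L+16C_R^2L^{-\delta}\Big)\mu(I)
\leq\big(1-2\eta+24C_R^2\eta^2\big)\mu(I)\leq(1-\eta)\mu(I).
$$
Here we used that $L^{-1}\leq L^{-\delta}=\eta^2$ and $24C_R^2\eta\leq1$,
by~\eqref{e:constants}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
  \label{s:general}

We first remove the amplitude. Let $\mathcal B_h^0$ be the operator $\mathcal B_h$ with
$G$ replaced by~1. Lemma~\ref{l:freeze}, applied to $\mathcal B_h^0$ on $I_0$ with
$g_x:=G(x,\cdot)f$, gives
$$
\|\mathcal B_h\|_{L^2(\nu)\to L^2(\mu)}
\leq\big(\sup|G|+|I_0|\sup|\partial_xG|\big)\,
\|\mathcal B_h^0\|_{L^2(\nu)\to L^2(\mu)}.
$$

Next we localize the phase, as in~\cite[\S3.3]{DJ18}. The function
$|\partial^2_{xy}\Phi|$ is positive and continuous on the compact set $I_0\times J_0$.
So we can partition this set, independently of $h$, into finitely many rectangles
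$I\times J$ such that $m\leq|\partial^2_{xy}\Phi|\leq2m$ on the closure of each, for
some $m>0$ depending on the rectangle.

Fix one such rectangle and let $\pi$ be the nearest point projection of $\mathbb R^2$
onto its closure. Define $\psi$ and $T$ by~\eqref{e:model} with
$a:=(\partial^2_{xy}\Phi)\circ\pi$. On $I\times J$ we have
$\partial_y\partial_x(\Phi/h-\psi)=0$, so there
$\Phi(x,y)/h=\psi(x,y)+\alpha(x)+\gamma(y)$ for some continuous real functions
$\alpha,\gamma$. Thus
$$
\indic_I\,\mathcal B_h^0\,\indic_J=(\indic_Ie^{i\alpha})\,T\,(e^{i\gamma}\indic_J),
$$
and by Proposition~\ref{p:model} this operator has norm at most
$C\sqrt{\mu(X)\nu(Y)}\,h^{\varepsilon_0}$. Finally, the upper regularity bound gives
$\mu(X)\leq C_R(1+|I_0|)$ and $\nu(Y)\leq C_R(1+|J_0|)$. Summing over the rectangles
proves~\eqref{e:main}.\qed

\begin{thebibliography}{BLT25}

\bibitem[BLT25]{BLT25} A.~Backus, J.~Leng, and Z.~Tao,
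\emph{The fractal uncertainty principle via Dolgopyat's method in higher dimensions},
Anal. PDE \textbf{18} (2025), 1769--1804.

\bibitem[BD18]{BD18} J.~Bourgain and S.~Dyatlov,
\emph{Spectral gaps without the pressure condition},
Ann. of Math. (2) \textbf{187} (2018), 825--867.

\bibitem[CT21]{CT21} L.~Cladek and T.~Tao,
\emph{Additive energy of regular measures in one and higher dimensions, and the fractal
uncertainty principle},
Ars Inven. Anal. (2021), Paper No.~1.

\bibitem[CD26]{CD26} A.~Cohen and S.~Dyatlov,
\emph{Nonlinear uncertainty principle},
preprint, arXiv:2610.37549.

\bibitem[Do98]{Do98} D.~Dolgopyat,
\emph{On decay of correlations in Anosov flows},
Ann. of Math. (2) \textbf{147} (1998), 357--390.

\bibitem[DJ17]{DJ17} S.~Dyatlov and L.~Jin,
\emph{Resonances for open quantum maps and a fractal uncertainty principle},
Comm. Math. Phys. \textbf{354} (2017), 269--316.

\bibitem[DJ18]{DJ18} S.~Dyatlov and L.~Jin,
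\emph{Dolgopyat's method and the fractal uncertainty principle},
Anal. PDE \textbf{11} (2018), 1457--1485; arXiv:1702.03619.

\bibitem[DZ16]{DZ16} S.~Dyatlov and J.~Zahl,
\emph{Spectral gaps, additive energy, and a fractal uncertainty principle},
Geom. Funct. Anal. \textbf{26} (2016), 1011--1094.

\bibitem[JZ20]{JZ20} L.~Jin and R.~Zhang,
\emph{Fractal uncertainty principle with explicit exponent},
Math. Ann. \textbf{376} (2020), 1031--1057.

\bibitem[Na05]{Na05} F.~Naud,
\emph{Expanding maps on Cantor sets and analytic continuation of zeta functions},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 116--153.

\end{thebibliography}

\end{document}
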